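\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}

\title{Rational function progressions in finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong and Lim counted the progressions $x,x+F(y),x+G(y)$ in $\F_p$, for rational functions with $1,F,G$ linearly independent. We extend their estimate, with the same norms and exponent, to squarefree moduli having any number of prime factors. For bounded functions we obtain a power saving over all finite commutative rings, apart from finitely many residue characteristics. This holds for every such three term progression, and for progressions of any length under a condition on the poles. The main tool for long progressions is an inequality that imitates Gaussian elimination and removes the poles one at a time.
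\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
A basic problem in additive combinatorics is to decide how large a set can be if it avoids a given configuration. Let $R$ be a finite commutative ring and $F_1,\dots,F_m\in\Q(t)$. Write $r_{F_1,\dots,F_m}(R)$ for the largest size of a subset of $R$ containing no progression
\begin{equation}\label{prog}
x,\ x+F_1(y),\ \dots,\ x+F_m(y)
\end{equation}
whose terms are defined and distinct. We put $F_0=0$, and call $F_1,\dots,F_m$ \emph{independent} if $1,F_1,\dots,F_m$ are linearly independent over $\Q$.

For integer polynomials vanishing at $0$, the theorem of Bergelson and Leibman \cite{BL} gives a qualitative bound in $\Z/N\Z$. Power savings in $\F_p$ began with Bourgain and Chang \cite{BC}. Peluse \cite{P18} and Dong, Li and Sawin \cite{DLS} treated independent pairs of polynomials, and Peluse \cite{P19} treated independent polynomial families of any size. Bergelson and Best \cite{BB} extended her theorem to finite commutative rings. See He and Shao \cite{HS} for the multidimensional theory.

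Rational functions are harder, because taking differences creates new poles. Answering a question from \cite{BC}, Hong and Lim \cite{HL} counted three term progressions in $\F_p$ for every independent pair $F,G$, with error $O(p^{-1/10}\prod_i\|f_i\|_2)$. Lim \cite{Lim} proved a version for corners. For the pair $t,t^2$ the exponent was improved by Kavrut and Wu, and then to $1/4$ by Lewko \cite{Lewko}. Hong and Lim raised the problem of longer progressions, and Hong \cite{Hong} solved it when $F_i=P_i\circ\varphi$, with $P_i$ polynomials and $\varphi$ a single rational function. All these results on rational functions concern fields.

Here we pass from fields to rings. Fix a nonzero $B\in\Z[t]$ with $BF_i\in\Z[t]$ for all $i$. Let $\E^*_y$ denote the average over those $y\in R$ for which $B(y)$ is a unit, and set
\[
\Lambda_R(f_0,\dots,f_m)=\E_{x\in R}\E^*_y\prod_{i=0}^m f_i(x+F_i(y)).
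\]
Norms are taken with respect to the uniform probability measure. Constants may depend on the $F_i$ and $B$, but never on $R$.

\begin{thm}\label{squarefree}
Let $F,G\in\Q(t)$ be independent. There is an integer $M\geq1$ with the following property. If $N>1$ is squarefree and coprime to $M$, and $p$ is its least prime factor, then
\[
\Lambda_{\Z/N\Z}(f_0,f_1,f_2)=\prod_{i=0}^2\E f_i+O\bigl(p^{-1/10}\|f_0\|_2\|f_1\|_2\|f_2\|_2\bigr)
\]
for all $f_0,f_1,f_2:\Z/N\Z\to\C$. If one of the $f_i$ is a linear combination of characters of order at least $Q$, then for $0<\varepsilon<1/10$,
\[
|\Lambda_{\Z/N\Z}(f_0,f_1,f_2)|\ll_\varepsilon Q^{-1/10+\varepsilon}\|f_0\|_2\|f_1\|_2\|f_2\|_2.
\]
\end{thm}

The case of prime $N$ is the main theorem of \cite{HL}. Nothing is lost as the number of prime factors grows.

\begin{rem}
The least prime factor has to appear: indicators of suitable classes modulo $p$ give an error $\gg p^{-1/2}\prod_i\|f_i\|_2$. The squarefree hypothesis cannot be dropped. For $(F,G)=(t^2,t^3)$, $B=1$, $N=p^2$ and $f_i=1_{\{0\}}$, both $\Lambda$ and $\prod_i\|f_i\|_2$ equal $p^{-3}$.
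\end{rem}

For bounded functions we can treat arbitrary rings and longer progressions. Let $K$ be the number field generated by the finite poles of the $F_i$. Call $F_1,\dots,F_m$ \emph{admissible} if for each $3\leq j\leq m$ there are distinct $s,s'\in\mathbb P^1(K)$, possibly depending on $j$, such that
\begin{enumerate}
\item[(i)] $F_j-F_i$ has a pole at $s$ for every $0\leq i<j$;
\item[(ii)] for $0\leq i<i'<j$, either $F_i-F_{i'}$ has a pole at $s$, or it has no pole outside $s'$.
\end{enumerate}
Let $q(R)$ be the least cardinality of a residue field of $R$.

\begin{thm}\label{main}
Let $F_1,\dots,F_m\in\Q(t)$ be independent and admissible. There are $M\geq1$ and $c>0$ with the following property. Let $R$ be a finite commutative ring in which $M$ is a unit. If $m\geq3$, assume also that there is a ring homomorphism $\mathcal O_K\to R$. Then
\[
\Lambda_R(f_0,\dots,f_m)=\prod_{i=0}^m\E f_i+O\bigl(q(R)^{-c}\bigr)
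\]
for all $1$-bounded functions $f_0,\dots,f_m:R\to\C$.
\end{thm}

For $m\leq2$, independence is the only condition on the functions. The homomorphism exists for every $R$ when the poles are rational. It exists for $\Z/N\Z$ when the primes dividing $N$ split completely in $K$.

\begin{rem}
Admissibility restricts neither the length nor the number of poles. It holds whenever the $F_i$ have distinct nonzero principal parts at one point. It also holds for independent polynomials followed by any one non-polynomial $F$. Thus, when $F$ has rational poles, Theorem \ref{main} applies to
\[
x,\ x+y,\ x+y^2,\ \dots,\ x+y^{m-1},\ x+F(y)
\]
in $\F_p$ for every large $p$. It also applies to
\[
x,\quad x+\frac1{y(y+1)},\quad x+\frac1{y(y+2)},\quad\dots,\quad x+\frac1{y(y+m)}.
\]
\end{rem}

Taking $B$ divisible by the numerators of all $F_i-F_{i'}$, we deduce from Theorem \ref{main} that $r_{F_1,\dots,F_m}(R)\ll|R|\,q(R)^{-c/(m+1)}$. For three terms we can save a power of the whole modulus.

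\begin{thm}\label{sets}
Let $F,G\in\Q(t)$ be independent, with $F(0)=G(0)=0$. There are $M\geq1$ and $c>0$ such that the following hold for squarefree $N$ coprime to $M$.
\begin{enumerate}
\item If $0<\gamma<1/15$ and $\sum_{p\mid N}p^{3\gamma/2-1/10}\leq c$, then $r_{F,G}(\Z/N\Z)\leq N^{1-\gamma}$.
\item In all cases, $r_{F,G}(\Z/N\Z)\ll N\exp(-c(\log N)^{1/20})$.
\end{enumerate}
\end{thm}

There are two difficulties. The first is that the errors from the local factors of $R$ cannot simply be added, since $\sum_{p\mid N}p^{-c}$ may be large. We use the fact that each local error involves at least two functions of mean zero, so that orthogonality applies.

The second is to obtain Gowers norm control for long progressions. Proposition \ref{elim} removes any number of functions from an average, whatever their shifts are. The new shifts are indexed by words that are rearrangements of one another, so the inequality acts as a Weyl differencing on any part of the shifts that is polynomial in the parameter. In homogeneous coordinates, each principal part is polynomial along its own direction. We can therefore erase the poles in turn, while the pole $s$ keeps one function apart from the others.

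We do not settle the case of all independent families, even in $\F_p$. For instance, $1/t,\,1/(t+1),\,1/(t+2)$ is not admissible. The exponent $c$ in Theorem \ref{main} is effective but very small, and we have not tried to improve the exponent $1/10$.

Section \ref{conv} fixes notation. Sections \ref{three} and \ref{pet} give Gowers norm control for three term and for long progressions. Section \ref{final} deduces the theorems.

\subsection{Sources of the method}
Section \ref{three} adapts the algebraic geometry PET induction of \cite{HL} to rings. The termination argument in Section \ref{pet} is Bergelson's \cite{Berg}. Proposition \ref{elim} is in the spirit of the reflection inequalities of Conlon and Lee \cite{CL}. Degree lowering is due to Peluse \cite{P19}, and we use the form given by Peluse and Prendiville \cite{PP}. Treating a product space one coordinate at a time is standard in the study of noise correlation; see Mossel \cite{Mossel}.

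\section{Convention}\label{conv}

\subsection{Notation}
The constants $C,c>0$ may change from line to line, and $M$ may be enlarged finitely many times. We write $\cC$ for complex conjugation and $\omega(n)$ for the number of prime factors of $n$. All characters are additive.

\subsection{Gowers Norms}
Let $\Delta_hf(x)=f(x+h)\overline{f(x)}$. For $h\in R^n$ let $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_n}$, and let $\|f\|_{U^n}^{2^n}=\E_{x,h}\Delta_hf(x)$. Suppose that $b_l:R^n\to\C$ is $1$-bounded and independent of the $l$-th coordinate. Then $n$ applications of Cauchy--Schwarz give
\begin{equation}\label{box}
\Bigl|\E_h\phi(h)\prod_{l=1}^nb_l(h)\Bigr|^{2^n}\leq\E_{h^0,h^1}\prod_{\nu\in\{0,1\}^n}\cC^{|\nu|}\phi(h^\nu),
\end{equation}
where $h^\nu=(h_l^{\nu_l})_l$. If $\phi(h)=f(x+\sum_la_lh_l)$ with all $a_l$ units, the right side is $\|f\|_{U^n}^{2^n}$.

\subsection{Local Rings}
When $R$ is local, $\mathfrak m$ is its maximal ideal and $q=|R/\mathfrak m|$. Each proof involves finitely many rational functions, chosen independently of $R$. They are defined over $\Q$, or over $K$ in Section \ref{pet}. We write them as quotients of integral polynomials, and choose $M$ so that all nonzero coefficients become units in $R$.

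By the Schwartz--Zippel bound in $R/\mathfrak m$, each nonzero function is defined and is a unit outside a proportion $O(1/q)$ of points. Identities between the functions hold with similar exceptions. In Section \ref{pet} we assign arbitrary values where a function is undefined.

We also use the following \emph{fibre bound}. For a fixed rational map $\mathbb A^n\dashrightarrow\mathbb A^n$, each fibre in $R^n$ has $O(1)$ points at which the map is defined and its Jacobian is a unit. Indeed, B\'ezout's theorem bounds the number of their reductions, and each reduction has at most one lift by Hensel's lemma.

\section{Three Term Progressions}\label{three}

Let $F,G$ be independent and $H=F-G$. Let $X\subset\mathbb A^4$ be defined by $\prod_iB(y_i)\neq0$ and
\[
H(y_2)-H(y_1)=H(y_4)-H(y_3).
\]
Put
\begin{align*}
\pi(\mathbf y)&=\bigl(G(y_1)-G(y_2),\ F(y_1)-F(y_3),\ G(y_3)-G(y_4)\bigr),\\
\Phi(z_1,z_2,z_3)&=\E_xf_0(x)\overline{f_0(x+z_1)}\,\overline{f_0(x+z_2)}f_0(x+z_2+z_3).
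\end{align*}
Expanding the square shows that
\begin{equation}\label{Phi}
\E_z|\Phi(z)|^2=\E_h|\E\Delta_hf_0|^4\leq\|f_0\|_2^4\|f_0\|_{U^2}^4.
\end{equation}

\begin{prop}\label{cs}
Let $T\subset R$ be a set on which $B$ takes unit values, and let $\theta:R\to\C$ be $1$-bounded and supported on $T$. Then
\[
\bigl|\E_{x,y}\theta(y)f_0(x)f_1(x+F(y))f_2(x+G(y))\bigr|^4\leq\frac{\|f_1\|_2^4\|f_2\|_2^4}{|R|^3}\sum_{\mathbf y\in X(R)\cap T^4}|\Phi(\pi(\mathbf y))|.
\]
\end{prop}

\begin{proof}
Replace $x$ by $x-G(y)$ and remove $f_2$ by Cauchy--Schwarz, doubling $y$ to $y_1,y_2$. Put $b=x+H(y_1)$. The squared modulus of the average is then at most $\|f_2\|_2^2\,\E_{b,e}f_1(b)\overline{f_1(b+e)}S(b,e)$, where
\[
S(b,e)=\frac1{|R|}\sum_{H(y_2)-H(y_1)=e}\theta(y_1)\overline{\theta(y_2)}f_0(b-F(y_1))\overline{f_0(b+e-F(y_2))}.
\]
Apply Cauchy--Schwarz in $(b,e)$, expand $|S|^2$, and substitute $x=b-F(y_1)$.
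\end{proof}

\begin{prop}\label{L2}
If $e$ is squarefree and coprime to $M$, then
\[
|\Lambda_{\Z/e\Z}(f_0,f_1,f_2)|^8\leq C^{\omega(e)}\|f_0\|_2^4\|f_0\|_{U^2}^4\|f_1\|_2^8\|f_2\|_2^8.
\]
\end{prop}

\begin{proof}
The pairs $(\mathbf y,\mathbf y')\in X^2$ with $\pi(\mathbf y)=\pi(\mathbf y')$ lie on the Roth variety of Hong and Lim. By \cite[Theorem 4.1]{HL} there are $O(p^3)$ of them over $\F_p$. Hence there are at most $C^{\omega(e)}e^3$ over $\Z/e\Z$. Apply Proposition \ref{cs} with $\theta=1_T$, where $T$ is the set of all $y$ with $B(y)$ a unit, and then use Cauchy--Schwarz and \eqref{Phi}. The normalizing factor $e/|T|$ is at most $C^{\omega(e)}$.
\end{proof}

\begin{prop}\label{threelocal}
If $R$ is local and the $f_i$ are $1$-bounded, then
\[
\E^*_y\bigl|\E_xf_0(x)f_1(x+F(y))f_2(x+G(y))\bigr|\ll\|f_0\|_{U^2}^{1/2}+q^{-1/4}.
\]
\end{prop}

\begin{proof}
At a cost $O(1/q)$, restrict $y$ to the set $T$ on which $B,F',G',H'$ are units. Restrict $X$ accordingly. It is then smooth, with local coordinates $y_1,y_2,y_3$. Up to sign, the Jacobian of $\pi$ together with the equation of $X$ is
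\[
J=G'(y_1)F'(y_2)F'(y_3)G'(y_4)-F'(y_1)G'(y_2)G'(y_3)F'(y_4).
\]
Suppose that $J$ vanishes on a nonempty open subset of $X(\C)$. With $\rho=G'/F'$, we have $\rho(y_1)\rho(y_4)=\rho(y_2)\rho(y_3)$ there. Differentiate logarithmically with $y_3,y_4$ fixed. This shows that $\rho'/(\rho H')$ takes the same value at $y_1$ and $y_2$, so it is constant. A constant multiple of $H'$ has no residues, so $\rho$ has no finite zeros or poles. Thus $\rho$ is constant, contrary to independence.

It follows that $X\cap\{J=0\}$ has dimension at most $2$. For suitable $M$ it has $O(q^2)$ points over $R/\mathfrak m$. Each has at most $|\mathfrak m|^3$ lifts to $X(R)$, so these points contribute $O(1/q)$ in Proposition \ref{cs}. On the remaining points $\pi$ has fibres of size $O(1)$, and by \eqref{Phi} they contribute $O(\|f_0\|_{U^2}^2)$. Finally, choose $\theta$ to produce the absolute value in the statement.
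\end{proof}

\section{PET Induction on Poles}\label{pet}

The aim of this section is the following estimate, which does not require independence.

\begin{thm}\label{control}
Suppose that $F_0,\dots,F_j$ satisfy \textup{(i)} and \textup{(ii)}. There are $M,\ell\geq2$ and $c>0$ such that
\[
\E^*_y\Bigl|\E_x\prod_{i=0}^jf_i(x+F_i(y))\Bigr|\ll\|f_j\|_{U^\ell}^c+q^{-c}
\]
for every finite local $\mathcal O_K[1/M]$-algebra $R$ and all $1$-bounded $f_i:R\to\C$.
\end{thm}

We begin with the elimination inequality. Define sets of words in the letters $0,\dots,k$ by
\[
\cW_1=\{01,10\},\qquad \cW_k=\{\sigma\tau^*,\ \sigma^*\tau:\sigma,\tau\in\cW_{k-1}\},
\]
where $*$ replaces the letter $0$ by $k$. By induction, the words in $\cW_k$ have length $2^k$, are rearrangements of one another, and contain $0$ exactly once. Let $n(\sigma)$ be the position of that $0$. We have $|\cW_k|=2|\cW_{k-1}|^2$. Define
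\[
\epsilon(01)=0,\quad\epsilon(10)=1,\quad\epsilon(\sigma\tau^*)=\epsilon(\sigma)+\epsilon(\tau),\quad\epsilon(\sigma^*\tau)=\epsilon(\sigma)+\epsilon(\tau)+1.
\]
The recursion copies the cross-multiplication step of Gaussian elimination.

\begin{prop}\label{elim}
Let $a_1,\dots,a_k:R\to R$ be arbitrary maps. Put $a_0=0$ and $a_\sigma(\mathbf t)=\sum_{n=1}^{2^k}a_{\sigma_n}(t_n)$. For $1$-bounded $g_i:R\to\C$ and $\phi:R^2\to\C$,
\[
\Bigl|\E_{x,t}\phi(x,t)\prod_{i=1}^kg_i(x+a_i(t))\Bigr|^{|\cW_k|}\leq\E_{x,\mathbf t}\prod_{\sigma\in\cW_k}\cC^{\epsilon(\sigma)}\phi\bigl(x+a_\sigma(\mathbf t),t_{n(\sigma)}\bigr).
\]
\end{prop}

\begin{proof}
Let $L$ be the modulus of the average on the left. For $k=1$ we have $L^2\leq\E_x|\E_t\phi(x-a_1(t),t)|^2$. Expand the square and translate $x$ by $a_1(t_1)+a_1(t_2)$.

Let $k\geq2$ and $w=|\cW_{k-1}|$. Removing $g_k$ by the case just proved gives
\[
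L^2\leq\E_{x,t,t'}\Psi(x,t,t')\prod_{i<k}g_i(x+a_k(t')+a_i(t))\,\overline{g_i(x+a_k(t)+a_i(t'))},
\]
where $\Psi(x,t,t')=\phi(x+a_k(t'),t)\overline{\phi(x+a_k(t),t')}$. For fixed $t'$, the unconjugated $g_i$ is a function of $x+a_i(t)$. H\"older's inequality and the induction hypothesis therefore give
\[
L^{2w}\leq\E_{x,\mathbf t,t'}\prod_{\sigma\in\cW_{k-1}}\cC^{\epsilon(\sigma)}\Psi\bigl(x+a_\sigma(\mathbf t),t_{n(\sigma)},t'\bigr)\prod_{i<k}g_{i,\mathbf t}(x+a_i(t')),
\]
with $g_{i,\mathbf t}(x)=\prod_\sigma\cC^{\epsilon(\sigma)+1}g_i(x+a_{\sigma^*}(\mathbf t))$. Now fix $\mathbf t$ and argue in the same way with $t'$:
\[
L^{2w^2}\leq\E_{x,\mathbf t,\mathbf t'}\prod_{\sigma,\tau\in\cW_{k-1}}\cC^{\epsilon(\sigma)+\epsilon(\tau)}\Psi\bigl(x+a_\sigma(\mathbf t)+a_\tau(\mathbf t'),t_{n(\sigma)},t'_{n(\tau)}\bigr).
\]
The two factors of $\Psi$ give the words $\sigma\tau^*$ and $\sigma^*\tau$.
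\end{proof}

Next we isolate the termination argument. Consider a finite family $(P_\alpha)$ of polynomials in $t$ over a field, with a distinguished index $o$. Its \emph{spread} is $\max_\alpha\deg(P_\alpha-P_o)$, where all constants have degree $0$. If the spread is positive, a \emph{move} consists of two stages.
\begin{itemize}
\item Choose $\beta$ with $\deg(P_\beta-P_o)$ equal to the spread, and put
\begin{equation}\label{class}
\cA=\{\alpha:P_\alpha-P_\beta\text{ is constant}\}.
\end{equation}
\item Replace the family by finitely many polynomials $(P_\alpha-P_\beta)(t+h)+P(t)$ with $\alpha\notin\cA$. Here the $h$ lie in an extension field, $P$ is common to all members, and the new distinguished member comes from $\alpha=o$.
\end{itemize}

\begin{prop}\label{stop}
The indices $\beta$ can be chosen so that the spread becomes $0$ after finitely many moves, however many members each move creates.
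\end{prop}

\begin{proof}
Adding a common polynomial changes nothing. So we may assume that all members are nonconstant and that $P_o$ has maximal degree. Let $n_d$ be the number of distinct leading coefficients in degree $d$. Choose $P_\beta$ of minimal degree $d_0$ and, subject to this, with $\deg(P_\beta-P_o)$ maximal. This degree is the spread, whether $d_0<\deg P_o$ or $d_0=\deg P_o$.

Normalize the new family by taking $P=0$. Its members are again nonconstant, and the distinguished one has maximal degree. No $n_d$ with $d>d_0$ increases, and $n_{d_0}$ decreases. So $(\dots,n_2,n_1)$ decreases in the lexicographic well-ordering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{control}]
\emph{Step 1: homogeneous coordinates.}
Let $S\subset\mathbb P^1(K)$ consist of $s$, $s'$ and all the poles. For $r\in S$ choose a vector $z_r\in K^2$ representing $r$, a nonzero linear form $L_r$ vanishing on $z_r$, and a variable $t_r$. Put
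\[
z=(u,w)=\sum_{r\in S}t_rz_r,\qquad y=u/w.
\]
If the $t_r$ are uniform on $R$, then $z$ is uniform on $R^2$. Hence $y$ is uniform on $R$, up to an error $O(1/q)$.

A rational function with no pole outside $r$ has the form $A(z)/L_r(z)^d$, with $A$ homogeneous of degree $d$. Let $W_r$ be the $K$-span of all the functions $A(z+\lambda)/L_r(z+\lambda)^d$, where $\lambda$ is a $K^2$-valued linear form in auxiliary variables $h_1,h_2,\dots$. These spaces are stable under the substitutions $t_{r'}\mapsto t_{r'}+h_n$. Since $L_r(z_{r'})=0$ exactly when $r=r'$, we have two facts.
\begin{enumerate}
\item[(a)] Every element of $W_r$ is a polynomial in $t_r$ over the field generated by the other variables.
\item[(b)] If $v\in W_s$ and $r\neq s$, then $\partial v/\partial t_s$ vanishes at $t_r=\infty$. In particular, if it is independent of $t_r$, it is zero.
\end{enumerate}

For $v=(v^r)_{r\in S}\in\prod_rW_r$, write $[v]=\sum_rv^r$ and $\partial v=\partial v^s/\partial t_s$. A \emph{pattern} $V$ is a finite family $(v_\alpha)$ of such tuples, with a distinguished index $o$. Define
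\[
\cN_V(f)=\sup\ \E_{\mathbf t,\mathbf h}\Bigl|\E_x\prod_\alpha f_\alpha(x+[v_\alpha])\Bigr|,
\]
where the supremum is over $1$-bounded $f_\alpha:R\to\C$ with $f_o=f$. We track two properties:
\begin{enumerate}
\item[(P1)] $\partial v_\alpha\neq\partial v_o$ for all $\alpha\neq o$;
\item[(P2)] if $\partial v_\alpha=\partial v_\beta$, then $v_\alpha^r=v_\beta^r$ for all $r\neq s'$.
\end{enumerate}
The initial pattern consists of the tuples of principal parts of $F_0,\dots,F_j$, with $o=j$. The constant terms are absorbed by translating the $f_i$. Conditions (i) and (ii) give (P1) and (P2). It suffices to bound $\cN_V(f)$ for this pattern.

\emph{Step 2: one elimination.}
Fix $r\in S$, a set $\cA$ of indices not containing $o$, and $\alpha_1,\dots,\alpha_k\in\cA$. Assume that
\begin{equation}\label{merge}
\text{for each $\alpha\in\cA$, some difference $[v_\alpha]-[v_{\alpha_i}]$ is independent of $t_r$.}
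\end{equation}
Take fresh variables $h_1,\dots,h_{2^k}$. Define a pattern $V'$, indexed by the pairs $(\alpha,\sigma)$ with $\alpha\notin\cA$ and $\sigma\in\cW_k$, by
\begin{equation}\label{new}
v_{\alpha,\sigma}=\sum_{n=1}^{2^k}v_{\alpha_{\sigma_n}}(t_r+h_n),\qquad\text{where }\alpha_0=\alpha.
\end{equation}
Only the dependence on $t_r$ is displayed. Distinguish $(o,\sigma^0)$ for one word $\sigma^0$ with $\epsilon(\sigma^0)$ even. We claim that
\begin{equation}\label{step}
\cN_V(f)^{|\cW_k|}\leq\cN_{V'}(f)+O(1/q).
\end{equation}

To see this, replace the absolute value by a phase independent of $x$, and freeze all variables except $x$ and $t_r$. By \eqref{merge}, the factors indexed by $\cA$ combine into $\prod_ig_i(x+[v_{\alpha_i}])$. Apply Proposition \ref{elim}, with $\phi$ the product of the phase and the remaining factors. Write the $2^k$ copies of $t_r$ as $t_r+h_n$, and average over the frozen variables using H\"older's inequality. This proves \eqref{step}.

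Suppose in addition that the polynomials $P_\alpha=v_\alpha^r$ in $t_r$, for $\alpha\in\cA$, all differ from $P_\beta$ by constants. The words are rearrangements of each other, so these constants make the same contribution to \eqref{new} for every $\sigma$. Hence
\begin{equation}\label{move}
v_{\alpha,\sigma}^r=(P_\alpha-P_\beta)(t_r+h_{n(\sigma)})+P(t_r),
\end{equation}
where $P$ does not depend on $(\alpha,\sigma)$.

\emph{Step 3: clearing the poles other than $s$.}
Call $r$ \emph{cleared} if $v^r_\alpha$ is the same for all $\alpha$. By \eqref{new}, a cleared pole stays cleared. We clear $s'$ first, and then each remaining $r\neq s$.

Let $r$ be the current pole and $P_\alpha=v_\alpha^r$, a polynomial in $t_r$ by (a). If the spread is positive, choose $\beta$ as in Proposition \ref{stop} and define $\cA$ by \eqref{class}. If it is zero, let $\cA$ consist of all indices other than $o$. In both cases choose $\alpha_1,\dots,\alpha_k\in\cA$ so that each value of $\partial v_\alpha$ on $\cA$ occurs exactly once.

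Condition \eqref{merge} holds. Indeed, by (P2), a member of $\cA$ differs from its representative only in the component $s'$. This difference is constant in $t_r$ if $r=s'$, and it is zero once $s'$ is cleared.

We check that $V'$ satisfies (P1) and (P2). Suppose that two of the sums \eqref{new} have the same image under $\partial$. Differentiating in $h_n$ and using (b), we see that their $n$-th terms have the same image, for every $n$. Applying (P2) to each term gives (P2) for $V'$.

Now let the two indices be $(o,\sigma^0)$ and $(\alpha,\sigma)$. At position $n(\sigma^0)$, property (P1) forces $\sigma$ to have the letter $0$ and $\alpha$ to equal $o$. At the other positions the letters agree, because the $\partial v_{\alpha_i}$ are distinct. This gives (P1) for $V'$.

By \eqref{move}, each elimination at positive spread is a move, so the spread eventually becomes $0$. After one further elimination only $\alpha=o$ occurs in \eqref{move}, and $P_o-P_\beta$ is constant. Thus $r$ is cleared.

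\emph{Step 4: the last pole.}
Now take $r=s$ and $P_\alpha=v_\alpha^s$. All other poles are cleared, so $[v_\alpha]-[v_\beta]=P_\alpha-P_\beta$. While the spread is at least $2$, choose $\beta$ as in Proposition \ref{stop}, and apply Step 2 with \eqref{class}, $k=1$ and $\alpha_1=\beta$.

Property (P1) survives. By \eqref{move}, we must compare $(P_o-P_\beta)'(t_s+h_1)$ with $(P_\alpha-P_\beta)'(t_s+h_n)$. For $n=1$ and $\alpha\neq o$ they differ by (P1). For $n=2$ they differ because only the first depends on $h_1$.

After finitely many moves the spread is at most $1$. By (P1), for $\alpha\neq o$ we then have $[v_\alpha]-[v_o]=a_\alpha t_s+b_\alpha$ with $a_\alpha\neq0$. Freeze the other variables. Outside a proportion $O(1/q)$ of choices, all $a_\alpha$ are units. It remains to bound
\[
\E_{x,t}\theta(t)f(x)\prod_{\alpha\neq o}f_\alpha(x+a_\alpha t+b_\alpha)
\]
for a phase $\theta$. Substitute $t=\sum_\alpha u_\alpha$ and $x=x'-\sum_\alpha a_\alpha u_\alpha$. Then $\theta$ is independent of $x'$, and the factor $f_\alpha$ is independent of $u_\alpha$. By \eqref{box} the average has modulus at most $\|f\|_{U^\ell}$, where $\ell$ is the number of members of the pattern.

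The sequence of patterns was constructed over $K$, without reference to $R$. Combining the finitely many inequalities \eqref{step} finishes the proof.
\end{proof}

\section{Final Arguments}\label{final}

From now on $F_1,\dots,F_m$ are independent. We first prove Theorem \ref{main} for local rings, and then pass to products.

\begin{prop}\label{weil}
If $R$ is local and the characters $\psi_1,\dots,\psi_m$ of $R$ are not all trivial, then $\E^*_y\prod_i\psi_i(F_i(y))\ll q^{-1/2}$.
\end{prop}

\begin{proof}
For suitable $M$, the derivatives $F_i'$ are linearly independent over $R/\mathfrak m$, and the residue characteristic exceeds the degree of every linear combination of the $F_i$. Passing to a quotient, we may assume that $\bigcap_i\ker\psi_i$ contains no nonzero ideal. Fix a nontrivial character $\psi$ of $R/\mathfrak m$.

If $R$ is a field, the summand is $\psi(\sum_ia_iF_i(y))$ with the $a_i$ not all zero. The Weil--Bombieri bound \cite{Bom} states that such a sum, for a nonconstant rational phase of degree $d$ less than the characteristic, is $O_d(q^{1/2})$.

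Otherwise choose a nonzero $e\in\mathfrak m$ with $e\mathfrak m=0$. Then $\psi_i(ez)=\psi(a_iz)$ with $a_i\in R/\mathfrak m$ not all zero, and $F_i(y+ez)=F_i(y)+ezF_i'(y)$. Averaging over $z$ leaves only those $y$ with $\sum_ia_iF_i'(y)=0$ in $R/\mathfrak m$. Their proportion is $O(1/q)$.
\end{proof}

\begin{prop}\label{lower}
Let $(g_y)$ be a finite family of $1$-bounded functions on $R$, let $D=\E_yg_y$, and let $\ell\geq2$. Suppose that $|\E D|\leq\eta$, and that
\[
|\E_{x,y}\chi(x)\Delta_hg_y(x)|\leq\eta
\]
for all nontrivial characters $\chi$, all $0\leq n\leq\ell-2$ and all $h\in R^n$. Then $\|D\|_{U^\ell}\ll_\ell\eta^{c_\ell}$ for some $c_\ell>0$.
\end{prop}

\begin{proof}
All Fourier coefficients of $D$ are at most $\eta$, so $\|D\|_{U^2}^4\leq\eta^2$. Let $1\leq n\leq\ell-2$ and $\delta=\|D\|_{U^{n+2}}^{2^{n+2}}=\E_{h\in R^n}\|\Delta_hD\|_{U^2}^4$. It suffices to prove that $\delta^{O_n(1)}\ll_n\|D\|_{U^{n+1}}+\eta$.

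There are a set $\mathcal H\subset R^n$ of density at least $\delta/2$ and characters $\chi_h$ such that $|\E\chi_h\Delta_hD|\geq\delta/2$ for $h\in\mathcal H$. Thus, for some $1$-bounded $b$ supported on $\mathcal H$,
\[
\delta^2/4\leq\E_{x,h}b(h)\chi_h(x)\Delta_hD(x).
\]
Every factor of $\Delta_hD(x)$ other than $D(x+h_1+\dots+h_n)$ is independent of some $h_l$. Expand this one factor as an average over $y$, and apply \eqref{box} for fixed $x,y$. With $\chi_{h^0,h^1}=\prod_\nu\cC^{|\nu|}\chi_{h^\nu}$, we obtain
\[
(\delta^2/4)^{2^n}\leq\E_{h^0,h^1}1_{\mathcal H}(h^0)\bigl|\E_{x,y}\chi_{h^0,h^1}(x)\Delta_{h^0-h^1}g_y(x)\bigr|.
\]
We may assume that $\eta$ is less than half the left side. Then, for some $h^1$, the set of $h\in\mathcal H$ with $\chi_{h,h^1}$ trivial has density $\gg\delta^{2^{n+1}}$. On that set $\chi_h=\prod_l\chi_{l,h}$, where $\chi_{l,h}$ is a character independent of $h_l$. Therefore
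\begin{align*}
\delta^{2^{n+1}+2}&\ll\E_h\Bigl|\E_x\Delta_hD(x)\prod_l\chi_{l,h}(x)\Bigr|^2
=\E_{k,x,h}\Delta_h\Delta_kD(x)\prod_l\chi_{l,h}(k)\\
&\leq\E_k\|\Delta_kD\|_{U^n}\leq\|D\|_{U^{n+1}}^2,
\end{align*}
by \eqref{box} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: local rings.}
For each $1\leq j\leq m$ the conclusion of Theorem \ref{control} holds. For $j\geq3$ this follows from admissibility. For $j=2$, apply Proposition \ref{threelocal} to the pair $-F_2,F_1-F_2$. For $j=1$, the fibre bound shows that the average is
\[
\ll\E_z|\E_xf_0(x)f_1(x+z)|+q^{-1}\leq\|f_1\|_{U^2}+q^{-1}.
\]

Given characters $\psi_{j+1},\dots,\psi_m$, put $\theta(y)=\prod_{i>j}\psi_i(F_i(y))$. Let $\iota=1$ if they are all trivial, and $\iota=0$ otherwise. We prove by induction on $j$ that
\begin{equation}\label{twist}
\E_x\E_y^*\theta(y)\prod_{i=0}^jf_i(x+F_i(y))=\iota\prod_{i=0}^j\E f_i+O(q^{-c}),
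\end{equation}
uniformly in the characters and the $1$-bounded functions. The case $j=0$ is Proposition \ref{weil}. For $j\geq1$, set $\mu=\iota\prod_{i<j}\E f_i$ and
\[
g_y(x)=\frac12\Bigl(\theta(y)\prod_{i<j}f_i(x+F_i(y)-F_j(y))-\mu\Bigr),\qquad D=\E_y^*g_y.
\]
The induction hypothesis gives $\E D\ll q^{-c}$. For $h\in R^n$ with $n\leq\ell-2$, the function $\Delta_hg_y$ is a bounded linear combination of terms
\[
\theta(y)^a\prod_{i<j}f_i'(x+F_i(y)-F_j(y)),
\]
with $a\in\Z$ and $1$-bounded $f_i'$ independent of $y$. Multiply such a term by a nontrivial $\chi(x)$ and translate $x$ by $F_j(y)$. Its average becomes an instance of \eqref{twist} for $j-1$, with $\psi_j=\chi$, and so is $O(q^{-c})$. Proposition \ref{lower} now gives $\|D\|_{U^\ell}\ll q^{-c}$.

The left side of \eqref{twist} equals $\E f_j(2D+\mu)$. Taking $f_j=\overline D$ and using Gowers norm control, we get $\|D\|_2^2\ll q^{-c}$. This proves \eqref{twist} for every $f_j$. The case $j=m$ is the theorem for local rings.

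\emph{Step 2: two functions in $L^2$.}
Let $R$ still be local, and put $\mathcal E=\Lambda_R(g_0,\dots,g_m)-\prod_l\E g_l$. Fix $i\neq i'$ and suppose that all the other $g_l$ are $2$-bounded. We claim that
\begin{equation}\label{twoL2}
|\mathcal E|\ll q^{-c}\|g_i\|_2\|g_{i'}\|_2.
\end{equation}
Separate the $y$ according to whether $(F_i-F_{i'})'(y)$ is a unit. The fibre bound gives
\[
|\mathcal E|\ll\|g_i\|_1\|g_{i'}\|_1+q^{-1}\|g_i\|_2\|g_{i'}\|_2.
\]
Normalize $\|g_i\|_2=\|g_{i'}\|_2=1$ and split both functions at height $L$. The large parts have $L^1$ norm at most $1/L$, and Step 1 applies to the small parts. Thus $|\mathcal E|\ll L^2q^{-c}+L^{-1}+q^{-1}$. Taking $L=q^{c/3}$ proves \eqref{twoL2}, with a smaller $c$.

\emph{Step 3: products.}
Write $R=R_1\times\dots\times R_n$ with each $R_k$ local. The measure defining $\Lambda_R$ is the product of the local measures. Let $f^{[k]}$ be the average of $f$ over the first $k$ coordinates, and let $d_kf=f^{[k-1]}-f^{[k]}$. The functions $d_kf$ are orthogonal.

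Expand
\[
\Lambda_R(f_0^{[k-1]},\dots,f_m^{[k-1]})-\Lambda_R(f_0^{[k]},\dots,f_m^{[k]})
\]
using $f_i^{[k-1]}=f_i^{[k]}+d_kf_i$. In each term, fix all coordinates of $x$ and $y$ except the $k$-th. A term containing exactly one $d_kf_i$ vanishes on averaging over $x_k$. To a term containing both $d_kf_i$ and $d_kf_{i'}$ we apply \eqref{twoL2}, in which the product of the means is zero. Cauchy--Schwarz in the fixed coordinates then bounds the term by $O(q(R)^{-c}\|d_kf_i\|_2\|d_kf_{i'}\|_2)$. Summing over $k$ gives
\[
\Bigl|\Lambda_R(f_0,\dots,f_m)-\prod_i\E f_i\Bigr|\ll q(R)^{-c}\sum_i\sum_k\|d_kf_i\|_2^2\ll q(R)^{-c}.\qedhere
\]
\end{proof}

We turn to squarefree moduli. For $f:\Z/N\Z\to\C$ and $d\mid N$, let $f^{(d)}$ be the part of the Fourier expansion of $f$ formed by the characters of order exactly $d$. Call a triple $(d_0,d_1,d_2)$ of divisors \emph{linked} if no prime divides exactly one of them.

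\begin{prop}\label{block}
Let $N$ be squarefree and coprime to $M$. The quantity $\Lambda_{\Z/N\Z}(f_0^{(d_0)},f_1^{(d_1)},f_2^{(d_2)})$ vanishes unless $(d_0,d_1,d_2)$ is linked. Its modulus is always at most
\[
\prod_{p\mid d_0d_1d_2}\bigl(C_0p^{-1/10}\bigr)\prod_{i=0}^2\|f_i^{(d_i)}\|_2,
\]
where $C_0$ depends only on $F,G,B$.
\end{prop}

\begin{proof}
If $p$ divides exactly one $d_i$, the average over $x$ modulo $p$ is zero.

Suppose next that $d_0=d_1=d_2=e$. We may work modulo $e$, with $f_i=f_i^{(e)}$ and $\|f_i\|_2=1$. Let $D(x)=\E_y^*f_1(x+F(y))f_2(x+G(y))$. Then
\[
\widehat D(\chi)=\sum_{\chi_1\chi_2=\chi}\widehat{f_1}(\chi_1)\widehat{f_2}(\chi_2)\,\E_y^*\chi_1(F(y))\chi_2(G(y)).
\]
Each $\chi_1$ that occurs is nontrivial at every prime dividing $e$. Proposition \ref{weil} and Cauchy--Schwarz give $|\widehat D(\chi)|\leq C^{\omega(e)}e^{-1/2}$, so $\|D\|_{U^2}^4\leq C^{\omega(e)}e^{-1}\|D\|_2^2$. Proposition \ref{L2}, with $\overline D$ in the first place, now yields
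\[
\|D\|_2^{16}\leq C^{\omega(e)}e^{-1}\|D\|_2^6.
\]
Hence $\|D\|_2\leq C^{\omega(e)}e^{-1/10}$, as required.

A general linked triple has the form $(ee_1e_2,\,ee_2e_0,\,ee_0e_1)$, with $e,e_0,e_1,e_2$ pairwise coprime. Let $\chi_i$ run over the characters of order $e_i$, and write
\[
f_0^{(d_0)}=\sum\chi_1\overline{\chi_2}\,u_{\chi_1,\chi_2},\quad
f_1^{(d_1)}=\sum\chi_2\overline{\chi_0}\,v_{\chi_2,\chi_0},\quad
f_2^{(d_2)}=\sum\chi_0\overline{\chi_1}\,w_{\chi_0,\chi_1},
\]
where the $u,v,w$ are combinations of characters of order $e$. Averaging over $x$ forces the two occurrences of each $\chi_i$ to agree. Use Proposition \ref{weil} at the primes dividing $e_0e_1e_2$, and the previous case modulo $e$. This gives the bound
\[
C^{\omega(ee_0e_1e_2)}e^{-1/10}(e_0e_1e_2)^{-1/2}\sum_{\chi_0,\chi_1,\chi_2}\|u_{\chi_1,\chi_2}\|_2\|v_{\chi_2,\chi_0}\|_2\|w_{\chi_0,\chi_1}\|_2.
\]
The sum is the trace of a product of three matrices. It is at most the product of their Hilbert--Schmidt norms, which is $\prod_i\|f_i^{(d_i)}\|_2$.
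\end{proof}

\begin{proof}[Proof of Theorem \ref{squarefree}]
For $a_i,b_i\geq0$ we have
\begin{equation}\label{twopoint}
a_0a_1a_2+\tfrac14(a_0b_1b_2+b_0a_1b_2+b_0b_1a_2+b_0b_1b_2)\leq\prod_{i=0}^2(a_i^2+b_i^2)^{1/2}.
\end{equation}
Indeed, normalize $a_i^2+b_i^2=1$ and put $\beta=\frac13\sum_ib_i^2$. Then $a_0a_1a_2\leq(1-\beta)^{3/2}\leq1-\beta$, while the bracket is at most $4\beta$.

Applying \eqref{twopoint} to the primes dividing $N$ one at a time gives
\[
\sum_{(d_0,d_1,d_2)\text{ linked}}4^{-\omega(d_0d_1d_2)}\prod_i\|f_i^{(d_i)}\|_2\leq\prod_i\|f_i\|_2.
\]
By Proposition \ref{block}, any collection of triples therefore contributes at most
\[
\max\prod_{p'\mid d_0d_1d_2}\bigl(4C_0{p'}^{-1/10}\bigr)\cdot\prod_i\|f_i\|_2,
\]
where the maximum is over that collection. Choose $M$ divisible by all primes up to $(4C_0)^{10}$.

The triple $(1,1,1)$ gives the main term. For the other triples the maximum is at most $4C_0p^{-1/10}$. If some $d_i\geq Q$ in every triple, the maximum is $O_\varepsilon(Q^{-1/10+\varepsilon})$.
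\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
Take $B$ divisible by the numerators of $F$, $G$ and $F-G$, so that $\Lambda$ counts only progressions with distinct terms. Choose $M$ divisible by the values at $0$ of the reduced denominators of $F$ and $G$.

If $d\mid N$, each residue class modulo $d$ is a copy of $\Z/(N/d)\Z$. A progression in this copy lifts to a progression modulo $N$, by taking $y\equiv0\pmod d$.

For (1), let $A$ have density greater than $N^{-\gamma}$. Choose $d\mid N$ and a class modulo $d$ to maximize $\beta d^{-\gamma}$, where $\beta$ is the density of $A$ in that class. Then $N'=N/d>1$. Let $f$ be the indicator of the resulting subset of $\Z/N'\Z$.

By maximality, $f$ has mean at most $\beta e^\gamma$ on every class modulo $e\mid N'$. Hence $\|f^{(e)}\|_2\leq\beta e^{\gamma/2}$. Proposition \ref{block} gives
\[
|\Lambda_{\Z/N'\Z}(f,f,f)-\beta^3|\leq\beta^3\Bigl(\prod_{p\mid N'}\bigl(1+4C_0p^{3\gamma/2-1/10}\bigr)-1\Bigr)<\beta^3
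\]
when the sum in (1) is at most $1/(8C_0)$. So $A$ contains a progression.

For (2), we may assume that $N$ is large. The prime factors of $N$ exceeding $\frac14\log N$ have product at least $N^{1/2}$, since $\prod_{p\leq x}p\leq4^x$. Let $N_1$ be the product of $\lfloor c_1(\log N)^{1/20}\rfloor$ of them, or of all of them if there are fewer. For small $c_1>0$, part (1) applies to $N_1$ with $\gamma=1/30$, and $\log N_1\gg(\log N)^{1/20}$. Applying it in each class modulo $N/N_1$ gives $r_{F,G}(\Z/N\Z)\leq NN_1^{-1/30}$.
\end{proof}

\end{document}
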